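\documentclass[11pt]{elsarticle}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times,amsthm,amsmath,amssymb,enumerate,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\mD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{frontmatter}

\title{Any hypergraph degree sequence can be sampled rapidly,\\ up to a logarithmic error}
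\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge3$ be fixed and let $d$ be the degree sequence of an $r$-uniform hypergraph on $n$ vertices. Finding even one realization of $d$ is NP-hard. We show that in polynomial time one can nevertheless generate an almost uniform realization of a random sequence that differs from $d$ by $O(\log n)$ in each coordinate. If $d$ lies in a dense region that is fully graphic with a small margin, then we can sample the realizations of $d$ itself.

Both results come from a theorem on sums of $N$ independent random vectors, in any dimension, with supports of diameter at most $\Delta$. After adding Gaussian noise of variance $50\Delta^2\log N$ the sum has a log-concave density, and the Glauber dynamics for the summands, conditioned on the noisy sum, mixes in a nearly linear number of steps. We also prove a converse: with $1/60$ in place of $50$, sampling is NP-hard.
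\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

A random network with prescribed degrees is the basic null model of network science, and there are two usual ways to produce one. The first is to choose the edges independently, with the right expected degrees. This is easy, but a degree of size $d_v$ is then missed by about $\sqrt{d_v}$. The second is to run a Markov chain that keeps the degrees fixed. This is accurate, but its convergence has to be proved.

For graphs the second approach is now well understood. Kannan, Tetali and Vempala \cite{KTV} conjectured that the switch chain always mixes rapidly. For a long time progress relied on the $P$-stability condition of Jerrum and Sinclair \cite{JS}, and Erd\H{o}s, Lippner, Nevo and Soukup \cite{ELNS} verified this condition on every fully graphic region. Recently the conjecture was proved for bipartite graphs \cite{FQW}, and a proof for simple graphs was announced \cite{OAI}.

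For hypergraphs no such theorem can hold unless NP${}={}$RP, since it is NP-complete to decide whether a realization exists \cite{DLMO}. This leaves two questions. How accurately can an \emph{arbitrary} degree sequence be sampled? And does the principle of \cite{ELNS}, that fully graphic regions can be sampled, extend to hypergraphs?

\textbf{We show that every hypergraph degree sequence can be sampled with a logarithmic additive error, and that dense regions which are fully graphic with a margin can be sampled with no error in the degrees.} The reason is a general one. Any number of linear constraints on independent variables becomes tractable once the constraints are blurred on the scale $\sqrt{\log N}$. \textbf{We also show that this scale is the computational threshold} for the general problem, up to a constant factor.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:old} reviews earlier work, and Section~\ref{sec:new} states our results. The general theorem is proved in Section~\ref{sec:main} and applied to degree sequences in Section~\ref{sec:deg}. The converse is proved in Section~\ref{sec:hard}.

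\subsection{Preliminaries}\label{sec:prelim}

Logarithms are natural, $\|\cdot\|$ is the Euclidean or operator norm, and distances between distributions are in total variation. Algorithms take rational input and evaluate real functions to polynomially many bits.

\paragraph{Degree sequence regions} A \textbf{host} is a hypergraph on $[n]$ with $N\ge2$ edges, each of size at most $r$. For a set $H$ of its edges let $\deg(H)=\sum_{e\in H}1_e\in\Z^n$, where $1_e$ is the indicator vector of $e$. Let $\G(d)$ be the set of \textbf{realizations} of $d$, that is, of all $H$ with $\deg(H)=d$. We call $d$ \textbf{graphic} if $\G(d)\neq\emptyset$, and \textbf{fractionally graphic} if $d=\sum_ep_e1_e$ with all $p_e\in[0,1]$. If we can take $\delta\le p_e\le1-\delta$ for all $e$, then $d$ is \textbf{$\delta$-interior}.

For the complete $r$-uniform host put $B=\binom{n-1}{r-1}$. Following \cite{ELNS}, for integers $B\ge c_1\ge c_2\ge0$ and $\Sigma$ divisible by $r$ we define the \textbf{simple region}
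\[
\mD_r(n,\Sigma,c_1,c_2)=\Big\{d\in\Z^n:\ c_1\ge d_v\ge c_2 \text{ for all } v,\ \sum_vd_v=\Sigma\Big\}.
\]
It is \textbf{fully graphic} if all its elements are graphic.

\paragraph{Blurred constraints} A \textbf{system} consists of finite sets $\Omega_1,\dots,\Omega_N$ with $N\geq 2$, a product distribution $\pi$ of full support on $\prod_i\Omega_i$, and maps $a_i:\Omega_i\to\R^n$. We write
\[
Y(x)=\sum_{i=1}^Na_i(x_i),\qquad \Delta=\max_{i}\max_{s,s'\in\Omega_i}\|a_i(s)-a_i(s')\|.
\]
For $b\in\R^n$ and $\sigma>0$ the \textbf{blurred measure} is the probability distribution
\begin{equation}\label{eq:mu}
\mu_b(x)=\frac{\pi(x)}{Z(b)}\exp\Big(-\frac{\|Y(x)-b\|^2}{2\sigma^2}\Big).
\end{equation}
If $x\sim\pi$ and $g$ is an independent standard Gaussian vector, then $(2\pi\sigma^2)^{-n/2}Z$ is the density of $Y(x)+\sigma g$, and $\mu_b$ is the law of $x$ given $Y(x)+\sigma g=b$. A step of the \textbf{Glauber dynamics} picks $i$ uniformly and resamples $x_i$ from $\mu_b$, given the other coordinates $x_{-i}$.

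A host gives a system with one binary coordinate per edge, $Y=\deg$ and $\Delta\le\sqrt r$. If $\pi$ is uniform, then $\mu_b$ is constant on every set $\G(d')$.

\subsection{Previous results}\label{sec:old}

Our starting point is the following theorem on graphs. Bipartite and directed versions appear in \cite{ELNS2}.

\begin{theorem}[\cite{ELNS}]\label{tm:old}
Every fully graphic region $\mD_2(n,\Sigma,c_1,c_2)$ is $P$-stable, and hence the switch chain mixes rapidly on it.
\end{theorem}

For hypergraphs, and for the measures \eqref{eq:mu}, the closest results we know are these.
\begin{enumerate}[(R1)]
\item (Dyer, Greenhill, Kleer, Ross, Stougie \cite{DGKRS}) Hypergraphs with given degrees can be sampled by rejection from bipartite graphs, when the degrees make repeated edges unlikely.
\item (Logsdon, Maheshwari, Mikl\'os, Zhang \cite{LMMZ}) For $r=3$ and degrees between two constant multiples of $B$, the decision problem has a dichotomy. Apart from the critical case, either all long sequences with sum divisible by $3$ are graphic, or the problem is NP-complete.
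\item The $\beta$-model \cite{CDS,BH,SSRPF} is uniform given its degree sequence, but has errors of order $\sqrt{d_v}$. Discrepancy algorithms such as the Gram--Schmidt walk \cite{HSSZ} have much smaller errors, but do not guarantee uniformity.
\item For binary coordinates, \eqref{eq:mu} is an Ising model with a negative semidefinite interaction matrix. Rapid mixing is known when the spectrum lies in a short interval \cite{BB,EKZ,AJKPV}. A bounded number of outlying eigenvalues is treated in \cite{KLR}, and a single negative outlier in \cite{MS}. In our setting there can be $n$ outliers, of polynomial size.
\item The number of contingency tables is an approximately log-concave function of the margins \cite{Bar}. For hypergraphs even the set of graphic sequences has holes \cite{Liu}.
\end{enumerate}

\subsection{New results}\label{sec:new}

The main theorem makes no assumption on the dimension $n$, on the distribution $\pi$, or on the relative position of the vectors.

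\begin{theorem}\label{tm:main}
Suppose that $\sigma^2\ge50\Delta^2\log N$. Then the following hold.
\begin{enumerate}[(i)]
\item The function $Z$ is log-concave on $\R^n$.
\item For every $b$ and every starting state, the Glauber dynamics is within $\ep$ of $\mu_b$ after $2N\log(\Gamma/\ep^2)$ steps, where $\Gamma=\log(1/\min_x\mu_b(x))$.
\item With probability at least $3/4$, one can compute $\log Z(b)$ within $\pm\ep$ in time polynomial in the input size and $1/\ep$.
\end{enumerate}
\end{theorem}

Its first consequence covers all degree sequences in all hosts.

\begin{theorem}\label{tm:all}
There is a randomized algorithm that, given a host, a fractionally graphic $d$ and $\ep\in(0,1)$, runs in time polynomial in $n$, $N$ and $\log(1/\ep)$ and has the following property. The law of its output is within $\ep$ of a mixture of the uniform distributions on sets $\G(d')$ with
\[
\|d'-d\|_\infty\le1+10\sqrt{r\log N\,\log(6n/\ep)}.
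\]
\end{theorem}

For the complete host and $\ep=n^{-O(1)}$ the error is $O(r\log n)$. Other hosts give, for instance, three-way binary tables with prescribed line sums and arbitrary structural zeros. They also give graphs with prescribed degrees and prescribed edge counts between the classes of a vertex partition. In both cases each cell or edge lies in three constraints, so $r=3$.

The second consequence is a hypergraph counterpart of Theorem~\ref{tm:old}.

\begin{theorem}\label{tm:exact}
Fix $r\ge3$ and $0<\delta<1/2$, consider the complete $r$-uniform host, and let $n$ be large. Every $\delta$-interior $d\in\Z^n$ whose sum is divisible by $r$ is graphic. Moreover, one can sample within $e^{-n}$ of the uniform distribution on $\G(d)$ in time polynomial in $n$.
\end{theorem}

\begin{corollary}\label{cor:region}
Fix $r$ and $\delta$ as above and let $t=\lceil\delta B\rceil$. If the region $\mD_r(n,\Sigma,c_1+t,c_2-t)$ is fully graphic, then the conclusion of Theorem~\ref{tm:exact} holds for every $d\in\mD_r(n,\Sigma,c_1,c_2)$.
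\end{corollary}

In the converse direction, only the constant in Theorem~\ref{tm:main} can be improved.

\begin{theorem}\label{tm:hard}
Unless NP${}={}$RP, no polynomial-time algorithm samples within $1/4$ of $\mu_b$ for all systems with $\sigma^2\ge\frac1{60}\Delta^2\log N$. This remains true for binary coordinates, uniform $\pi$ and $b=0$.
\end{theorem}

\begin{remark}
Some error in Theorem~\ref{tm:all} is unavoidable, by \cite{DLMO}. However, Theorem~\ref{tm:hard} concerns general systems, and we do not claim that the logarithm is necessary for hypergraph degrees. Also, unlike Theorem~\ref{tm:old}, Corollary~\ref{cor:region} needs a margin, and its algorithm is not the switch chain.
\end{remark}

\section{Blurred constraints can be sampled rapidly}\label{sec:main}

In this section we prove Theorem~\ref{tm:main}. We first derive it from two variance bounds. Section~\ref{sec:copies} reduces these bounds to a symmetric model, and Section~\ref{sec:warm} states the key lemma about that model and proves it in a warm-up case. The full proof occupies Sections~\ref{sec:key} and~\ref{sec:signs}, and Section~\ref{sec:apply} gives an application to Ising models.

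Throughout the section $\sigma^2\ge50\Delta^2\log N$, and
\[
\lambda^2=\frac1{100\log N},\qquad \eta=10\lambda^2 .
\]
Changing $\pi$ keeps us within this class of systems. So does fixing the value of a coordinate, which amounts to shrinking $\Omega_i$ to a point.

\begin{theorem}\label{tm:var}
Under any $\mu_b$, for all functions $f_i:\Omega_i\to\R$ and all $u\in\R^n$,
\begin{align}
\Var\Big(\sum_if_i(x_i)\Big)&\le(1+\eta)\sum_i\Var f_i(x_i),\label{eq:si}\\
\Var\ip uY&\le\sigma^2\|u\|^2.\label{eq:cov}
\end{align}
\end{theorem}

Inequality \eqref{eq:si} is spectral independence in the sense of \cite{ALO}. The passage from such a bound to entropy is known \cite{AJKPV,CE}, and we include the short proof to get explicit constants. As usual, $\Ent f=\E f\log f-\E f\log\E f$, and $\KL$ denotes relative entropy.

\begin{lemma}\label{lem:tensor}
Under any $\mu_b$, for every positive function $f$,
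\[
\Ent f\le2\sum_i\E\Ent(f\mid x_{-i}).
\]
The same inequality holds for $\Var$ in place of $\Ent$, for every real $f$.
\end{lemma}

\begin{proof}[Proof from Theorem~\ref{tm:var}]
Write $\mu=\mu_b$. For any function $g$, put $f_i=\E[g\mid x_i]$. Then $\sum_i\Var f_i=\Cov(g,\sum_if_i)$, so Cauchy--Schwarz and \eqref{eq:si} give
\begin{equation}\label{eq:dual}
\sum_i\Var\E[g\mid x_i]\le(1+\eta)\Var g .
\end{equation}

Let $\nu=f\mu/\E f$, and denote marginals by $\nu_i,\mu_i$. For $t\in[0,1]$ let $\mu^t$ minimize $\KL(\cdot\|\mu)$ among the distributions with marginals $(1-t)\mu_i+t\nu_i$. By the standard theory of exponential families, $\mu^t=e^{h_t}\mu$, where $h_t$ is a sum of functions of single coordinates and is smooth in $t$. Hence $\mu^t$ is again a blurred measure. Put
\[
g=\partial_th_t,\qquad \Phi(t)=\KL(\mu^t\|\mu),\qquad \Phi_1(t)=\sum_i\KL(\mu_i^t\|\mu_i).
\]
We have $\E_{\mu^t}g=0$ and $\Phi'(t)=\E_\nu h_t-\E_\mu h_t$. Differentiating once more, and also differentiating $\Phi_1$ twice, we get
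\[
\Phi''(t)=\Var_{\mu^t}g,\qquad \Phi_1''(t)=\sum_i\Var_{\mu^t}\E_{\mu^t}[g\mid x_i].
\]
Both functions vanish at $0$ together with their derivatives. So \eqref{eq:dual} yields $\Phi_1(1)\le(1+\eta)\Phi(1)\le(1+\eta)\KL(\nu\|\mu)$, that is,
\begin{equation}\label{eq:ei}
\sum_i\Ent\E[f\mid x_i]\le(1+\eta)\Ent f.
\end{equation}

Let $C_k$ be the best constant in the lemma for systems with $k$ coordinates that are not fixed, so that $C_1=1$. Sum the identity $\Ent f=\Ent\E[f\mid x_i]+\E\Ent(f\mid x_i)$ over these $k$ coordinates. By \eqref{eq:ei} and the definition of $C_{k-1}$,
\[
(k-1-\eta)\Ent f\le\sum_i\E\Ent(f\mid x_i)\le(k-1)C_{k-1}\sum_j\E\Ent(f\mid x_{-j}).
\]
Therefore $C_k\le\prod_{j<N}(1-\eta/j)^{-1}\le\exp\big(\eta(1+\log N)/(1-\eta)\big)<2$. The variance version follows by applying this to $1+sf$ and letting $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main} from Theorem~\ref{tm:var}]
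The Hessian of $\log Z$ at $b$ is $\sigma^{-4}\Cov_{\mu_b}(Y)-\sigma^{-2}I$. By \eqref{eq:cov} it is negative semidefinite, which proves (i).

Let $P$ be the Glauber transition operator. By the convexity of $\Ent$ and Lemma~\ref{lem:tensor},
\[
\Ent(Pf)\le\frac1N\sum_i\Ent\E[f\mid x_{-i}]=\Ent f-\frac1N\sum_i\E\Ent(f\mid x_{-i})\le\Big(1-\frac1{2N}\Big)\Ent f .
\]
By continuity this also holds for $f\ge0$. The initial relative entropy is at most $\Gamma$, so (ii) follows from Pinsker's inequality.

For (iii) we use the usual reduction of counting to sampling \cite{JVV}. Fix the coordinates one at a time, each to its empirically most frequent value, and estimate the conditional probabilities of these values using (ii). Their product estimates $\mu_b(x)$ for the resulting $x$, and \eqref{eq:mu} then gives $Z(b)$.
\end{proof}

\subsection{Two copies remove the external field}\label{sec:copies}

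Given $v_1,\dots,v_N\in\R^n$, the \textbf{symmetric model} is the distribution on $\xi\in\{\pm1\}^N$ proportional to $\exp(-\|w\|^2/2)$, where $w=\sum_i\xi_iv_i$.

\begin{proposition}\label{pr:sym}
If $\|v_i\|\le\lambda$ for all $i$, then in the symmetric model
\begin{enumerate}[(a)]
\item $\E\ip c\xi^2\le(1+\eta)\|c\|^2$ for all $c\in\R^N$;
\item $\E\ip uw^2\le\|u\|^2$ for all $u\in\R^n$.
\end{enumerate}
\end{proposition}

The reduction uses duplicate variables, as in the classical proofs of correlation inequalities \cite{Leb}.

\begin{proof}[Proof of Theorem~\ref{tm:var} from Proposition~\ref{pr:sym}]
Let $x,x'$ be independent samples of $\mu_b$, with sums $Y,Y'$. Condition on all the unordered pairs $\{x_i,x_i'\}=\{s_i,s_i'\}$, each listed in a fixed order. Let $\xi_i=1$ if $(x_i,x_i')=(s_i,s_i')$ and $\xi_i=-1$ otherwise. When $s_i=s_i'$, let $\xi_i$ be an independent fair sign instead.

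The conditioning determines $\pi(x)\pi(x')$ and $Y+Y'$, and
\[
\|Y-b\|^2+\|Y'-b\|^2=\tfrac12\|Y+Y'-2b\|^2+\tfrac12\|Y-Y'\|^2 .
\]
Hence $\xi$ follows the symmetric model with $v_i=(a_i(s_i)-a_i(s_i'))/(\sqrt2\sigma)$. Here $\|v_i\|\le\lambda$ and $Y-Y'=\sqrt2\sigma w$. By (b),
\[
\Var\ip uY=\tfrac12\E\ip u{Y-Y'}^2\le\sigma^2\|u\|^2.
\]
With $c_i=f_i(s_i)-f_i(s_i')$, part (a) gives
\[
\Var\Big(\sum_if_i\Big)=\tfrac12\E\ip c\xi^2\le\frac{1+\eta}2\sum_i\E c_i^2=(1+\eta)\sum_i\Var f_i.\qedhere
\]
\end{proof}

\subsection{The key lemma and a warm-up case}\label{sec:warm}

From now on $\|v_i\|\le\lambda$. Let $\gamma$ be the standard Gaussian measure on $\R^n$ and $\varphi(\theta)=e^{-\|\theta\|^2/2}$. For $I\subseteq[N]$ put
\[
t_i=t_i(\theta)=\ip{v_i}\theta,\qquad F_I(\theta)=\prod_{i\in I}\cos t_i,\qquad F=F_{[N]}.
\]
Since $\varphi(w)=\int e^{\mathrm i\ip\theta w}\,d\gamma$, the average of $\varphi(w)$ over all sign vectors equals $Z_0=\int F\,d\gamma$. Such formulas are familiar in discrepancy theory \cite{HR}.

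If $F$ were nonnegative, then part (b) of Proposition~\ref{pr:sym} would be immediate from this representation. So we need to show that the set where some cosine is negative has little weight. Its Gaussian measure is small, but this is not enough, because $Z_0$ can be exponentially small. The next lemma gives the required \emph{relative} bound. Let $\nu_I$ be the probability measure proportional to $|F_I|\,d\gamma$.

\begin{lemma}\label{lem:key}
For all $I\subseteq[N]$ and $u\in\R^n$ we have $\E_{\nu_I}e^{\ip u\theta}\le2e^{\|u\|^2/2}$. Equivalently,
\[
\int|F_I(\theta)|\,\varphi(\theta-u)\,d\theta\le2\int|F_I(\theta)|\,\varphi(\theta)\,d\theta .
\]
\end{lemma}

As a warm-up, suppose that every vector occurs an even number of times in $I$. Then $|F_I|=F_I$ is positive definite, and so is its convolution with $\varphi$. A positive definite function is maximal at the origin, so the lemma holds with constant $1$. This is Banaszczyk's argument for lattices \cite{Ban}. It does not extend, since $|\cos|$ is not positive definite. We will use convexity instead, separately on each cell cut out by the zeros of the cosines.

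\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Fix $I$ and $u$, and write $G=|F_I|$. For $m\in\Z^I$ define the \textbf{cell}
\[
T_m=\{\theta:\ |t_i(\theta)-\pi m_i|<\pi/2\ \text{ for all } i\in I\}.
\]
The cells are convex and disjoint, and $G$ vanishes outside their union. We only consider nonempty cells. Put
\[
M_m=\sup_{z\in T_m}G(z)\varphi(z-u).
\]
Lemma~\ref{lem:key} follows at once from the next two lemmas.

\begin{lemma}\label{lem:cell}
$\int_{T_m}G(\theta)\varphi(\theta-u)\,d\theta\le M_m\int G\varphi\,d\theta$.
\end{lemma}

\begin{proof}
Let $f(\theta)=G(\theta)\varphi(\theta-u)1_{T_m}(\theta)$. For $\theta,\theta'\in T_m$ put $z=(\theta+\theta')/2\in T_m$ and $y=(\theta-\theta')/2$. With $\alpha=t_i(z)-\pi m_i$ and $\beta=t_i(y)$ we have $|\alpha\pm\beta|<\pi/2$. Hence
\[
|\cos t_i(\theta)\cos t_i(\theta')|=\cos^2\alpha\cos^2\beta-\sin^2\alpha\sin^2\beta\le\cos^2\alpha\cos^2\beta .
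\]
Also $\varphi(\theta-u)\varphi(\theta'-u)=\varphi(z-u)^2\varphi(y)^2$. Thus, for all $\theta,\theta'\in\R^n$,
\[
\sqrt{f(\theta)f(\theta')}\le M_m\,(G\varphi)\Big(\frac{\theta-\theta'}2\Big).
\]
The Pr\'ekopa--Leindler inequality \cite{BL} states that if nonnegative functions satisfy $h(\frac{p+q}2)\ge\sqrt{f_1(p)f_2(q)}$ for all $p,q$, then $\int h\ge(\int f_1\int f_2)^{1/2}$. Apply it with $f_1=f$, $f_2(q)=f(-q)$ and $h=M_mG\varphi$.
\end{proof}

\begin{lemma}\label{lem:sum}
$\sum_mM_m\le2$.
\end{lemma}

\begin{proof}
We use a weighted form of the shifting argument behind the dual Sudakov inequality \cite[Section 3.3]{LT}. Let $Q=\{\theta:|t_i|\le\pi/12\text{ for all } i\in I\}$. By the union bound,
\[
\gamma(Q)\ge1-2Ne^{-\pi^2/(288\lambda^2)}\ge1-2N^{-2}\ge\tfrac12 .
\]
As $Q$ is symmetric, $\gamma(y+Q)=\varphi(y)\int_Q\cosh\ip y\theta\,d\gamma\ge\varphi(y)/2$ for every $y$. So for any choice of points $z_m\in T_m$,
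\[
\sum_mG(z_m)\varphi(z_m-u)\le2\int\sum_mG(z_m)\,1[\theta+u-z_m\in Q]\;\gamma(d\theta).
\]
It suffices to show that the integrand is at most $1$. Fix $\theta$. If $m$ contributes, then for each $i\in I$ the number $t_i(z_m)$ lies in the interval of radius $\pi/12$ around $t_i(\theta+u)$. There are two cases.
\begin{itemize}
\item The interval contains no zero of the cosine. Then $m_i$ is determined, and $|\cos t_i(z_m)|\le1$.
\item The interval contains a zero. Then $m_i$ has at most two possible values, and $|\cos t_i(z_m)|\le\sin(\pi/6)=1/2$.
\end{itemize}
If the second case occurs for $j$ indices, then the integrand is at most $2^j\cdot2^{-j}=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:sym}}\label{sec:signs}

Let $K=\{\theta:|t_i|\le\pi/4\text{ for all }i\in[N]\}$ and $\kappa=N^{-27}$. By Lemma~\ref{lem:key} and the Chernoff bound, for every $I$,
\begin{equation}\label{eq:tail}
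\nu_I(K^c)\le4Ne^{-\pi^2/(32\lambda^2)}\le\kappa .
\end{equation}
Write $\nu=\nu_{[N]}$ and $W=\int|F|\,d\gamma$. Since $F>0$ on $K$, we have $Z_0\ge(1-2\kappa)W$. For a unit vector $u$, Lemma~\ref{lem:key} also gives $\E_\nu\cosh\ip u\theta\le2\sqrt e$, and therefore
\begin{equation}\label{eq:mom}
\E_\nu\ip u\theta^2\le4.6,\qquad \E_\nu\ip u\theta^4\le80 .
\end{equation}

\medskip\noindent\textbf{Part (a).} Let $i\ne j$ and $I=[N]\setminus\{i,j\}$. The Fourier representation gives
\[
Z_0\,\E\xi_i\xi_j=-\int\sin t_i\sin t_j\,F_I\,d\gamma .
\]
On $K$ the integrand is $\tan t_i\tan t_j\,F$, and $F_I\le2F$. By \eqref{eq:tail}, the contribution of $K^c$ is at most $2\kappa W/(1-\kappa)\le3\kappa W$ in absolute value. Hence
\[
Z_0\sum_{i\neq j}c_ic_j\,\E\xi_i\xi_j\le\int_K\Big[\sum_ic_i^2\tan^2t_i-\Big(\sum_ic_i\tan t_i\Big)^2\Big]F\,d\gamma+3\kappa NW\|c\|^2 .
\]
Drop the negative term. On $K$ we have $\tan^2t_i\le16t_i^2/\pi^2$, so \eqref{eq:mom} gives $\int_K\tan^2t_i\,F\,d\gamma\le8\lambda^2W$. Thus
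\[
\sum_{i\neq j}c_ic_j\,\E\xi_i\xi_j\le\frac{8\lambda^2+3\kappa N}{1-2\kappa}\|c\|^2\le\eta\|c\|^2,
\]
which proves (a).

\medskip\noindent\textbf{Part (b).} Let $\|u\|=1$ and $X=\ip u\theta$. Differentiating the Fourier formula for $\varphi(w)$ twice in the direction $u$, and averaging over the signs, we obtain
\[
\E\ip uw^2=1-\frac1{Z_0}\int X^2F\,d\gamma .
\]
We must show that the integral is nonnegative. Let $p$ be the density of $\nu$ and $s^2=1/(8N)$. For $|t|\le\pi/4$ we have $\cos(t+\alpha)\cos(t-\alpha)=\cos^2t-\sin^2\alpha\ge(1-2\alpha^2)\cos^2t$. So for $\theta\in K$,
\[
p(\theta+2su)\,p(\theta-2su)\ge e^{-4s^2}(1-8s^2\lambda^2)^Np(\theta)^2\ge p(\theta)^2/4,
\]
and hence $p(\theta+2su)+p(\theta-2su)\ge p(\theta)$. Integrating over $K\cap\{|X|<s\}$ gives
\[
\nu(|X|\ge s)\ge\nu(K\cap\{|X|<s\})\ge1-\kappa-\nu(|X|\ge s).
\]
Thus $\nu(|X|\ge s)\ge1/3$ and $\E_\nu X^2\ge1/(24N)$. Finally, by \eqref{eq:tail}, \eqref{eq:mom} and Cauchy--Schwarz,
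\[
\frac1W\int X^2F\,d\gamma\ge\E_\nu X^2-2\,\E_\nu[X^21_{K^c}]\ge\frac1{24N}-2\sqrt{80\kappa}>0 .
\]
This proves Proposition~\ref{pr:sym}, and with it Theorems~\ref{tm:var} and~\ref{tm:main}.\qed

\subsection{An application}\label{sec:apply}

The spectral condition in (R4) can now be combined with a negative part of arbitrary rank, subject only to a bound on its diagonal.

\begin{theorem}\label{tm:ising}
Let $J_+,J_-$ be positive semidefinite $N\times N$ matrices with
\[
\rho:=(1+\eta)\|J_+\|<1\qquad\text{and}\qquad \max_i(J_-)_{ii}\le\frac1{200\log N}.
\]
For every $h\in\R^N$, the Glauber dynamics for the distribution on $\{\pm1\}^N$ proportional to $\exp\big(\frac12x^T(J_+-J_-)x+\ip hx\big)$ has spectral gap at least $(1-\rho)/(2N)$.
\end{theorem}

\begin{proof}
We follow the decomposition of \cite{BB}. Let $(x,y)\in\{\pm1\}^N\times\R^N$ have density proportional to
\[
\exp\big(-\tfrac12\|y\|^2+\ip{J_+^{1/2}y+h}{x}-\tfrac12x^TJ_-x\big).
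\]
The marginal of $x$ is the given distribution. Given $y$, the law of $x$ is a blurred measure with $Y=J_-^{1/2}x$ and $\sigma=1$, so its covariance matrix is at most $(1+\eta)I$ by \eqref{eq:si}. Therefore the log-density of $y$ has Hessian at most $-(1-\rho)I$, and
\[
\|\nabla_y\E[f\mid y]\|^2=\|J_+^{1/2}\Cov(x,f\mid y)\|^2\le\rho\Var(f\mid y)
\]
for any function $f$ of $x$. By the Brascamp--Lieb inequality \cite{BL}, the Hessian bound implies $\Var\psi(y)\le(1-\rho)^{-1}\E\|\nabla\psi\|^2$ for smooth $\psi$. Together with Lemma~\ref{lem:tensor} this gives
\[
(1-\rho)\Var f\le\E\Var(f\mid y)\le2\sum_i\E\Var(f\mid x_{-i},y)\le2\sum_i\E\Var(f\mid x_{-i}).\qedhere
\]
\end{proof}

\section{Hypergraph degree sequences can be sampled rapidly}\label{sec:deg}

In this section $\sigma^2=50r\log N$, and $\mu_b$ is the blurred measure of the host with uniform $\pi$. We first move the mean of $\mu_b$ to $d$, which proves Theorem~\ref{tm:all}. For Theorem~\ref{tm:exact} we then remove the remaining error by hinge-flips.

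\subsection{Centering the blurred measure}

\begin{lemma}\label{lem:fit}
Let $d$ be fractionally graphic. With probability at least $1-\ep$, in time polynomial in $n$, $N$ and $\log(1/\ep)$, one can find $b$ of polynomially bounded norm with $\|\E_{\mu_b}\deg(H)-d\|\le n^{-1/2}$.
\end{lemma}

\begin{proof}
For $\beta\in\R^n$ put $b=d+\sigma^2\beta$ and
\[
\Psi(\beta)=\log\sum_H\exp\Big(\ip\beta{\deg(H)-d}-\frac{\|\deg(H)-d\|^2}{2\sigma^2}\Big).
\]
Then $\nabla\Psi=\E_{\mu_b}\deg(H)-d$, and the Hessian of $\Psi$ is at most $\sigma^2I$ by \eqref{eq:cov}. Clearly $\Psi(0)\le N\log2$. The sum is at least the expectation of its summand under a product measure with mean degree sequence $d$. So Jensen's inequality gives $\Psi\ge-rN/(8\sigma^2)\ge-N/4$ everywhere.

Let $\rho=n^{-1/2}$ and start from $\beta=0$. Using Theorem~\ref{tm:main}(ii) and Hoeffding's inequality, compute an estimate $g$ of $\nabla\Psi(\beta)$ with error at most $\rho/4$. If $\|g\|\le3\rho/4$, stop. Otherwise replace $\beta$ by $\beta-g/\sigma^2$. This decreases $\Psi$ by at least
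\[
\sigma^{-2}\big(\|g\|^2/2-\rho\|g\|/4\big)\ge3\rho^2/(32\sigma^2).
\]
So we stop after $O(\sigma^2nN)$ steps. Each step has polynomially bounded length, and each estimate can be made to fail with probability $\ep/\mathrm{poly}(n,N)$ at polynomial cost.
\end{proof}

Tilting $\mu_b$ by $e^{\ip u{\deg(H)}}$ only changes $b$. So \eqref{eq:cov} bounds the second derivative of the logarithmic moment generating function everywhere, and for unit vectors $u$,
\begin{equation}\label{eq:subg}
\mu_b\big(|\ip u{\deg(H)-\E\deg(H)}|>t\big)\le2e^{-t^2/(2\sigma^2)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tm:all}]
Find $b$ by Lemma~\ref{lem:fit} and sample from $\mu_b$ by Theorem~\ref{tm:main}(ii), each with error $\ep/3$. The measure $\mu_b$ is a mixture of uniform distributions on sets $\G(d')$. By \eqref{eq:subg}, the sequences with $\|d'-d\|_\infty>1+\sigma\sqrt{2\log(6n/\ep)}$ have total weight at most $\ep/3$.
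\end{proof}

\subsection{Interior sequences}

For the rest of the section $d$ is as in Theorem~\ref{tm:exact}, $\ell=\log^2n$, and implicit constants depend on $r$ and $\delta$. Note that $B=\Omega(n^2)$. For $\beta\in\R^n$ and $T\subseteq[n]$ write $\beta(T)=\sum_{v\in T}\beta_v$. Let $\Pr_\beta$ be the $\beta$-model, in which the edges $e$ are present independently with probabilities $1/(1+e^{-\beta(e)})$. It is constant on every set $\G(d')$. The next lemma is a hypergraph form of a standard fact \cite{CDS,BH}.

\begin{lemma}\label{lem:beta}
There is $\beta$ with $\|\beta\|_\infty=O(1)$ such that $\deg(H)$ has mean $d$ under $\Pr_\beta$.
\end{lemma}

\begin{proof}
Write $d=\sum_ep_e1_e$ with $\delta\le p_e\le1-\delta$. The convex function
\[
\sum_e\log(1+e^{\beta(e)})-\ip\beta d=\sum_e\big(\log(1+e^{\beta(e)})-p_e\beta(e)\big)
\]
is at least $\delta\sum_e|\beta(e)|$, and equals $N\log 2$ at the origin. So it has a minimizer $\beta$. At this point the mean is $d$, and the average of $|\beta(e)|$ is $O(1)$.

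Averaging $|\beta_u-\beta_v|\le|\beta(T\cup\{u\})|+|\beta(T\cup\{v\})|$ over $(r-1)$-sets $T$ and $u,v\notin T$ shows that the average of $|\beta_u-\beta_v|$ is $O(1)$. The mean of the $\beta_v$ is $O(1)$ too, hence so is the average of $|\beta_v|$. By Markov's inequality, for each $v$ all but a $\delta/2$ fraction of the $(r-1)$-sets $T\not\ni v$ have $|\beta(T)|=O(1)$. Since $\delta B\le d_v\le(1-\delta)B$, this forces $|\beta_v|=O(1)$.
\end{proof}

We fix this $\beta$. It can be computed to any inverse polynomial accuracy by convex minimization.

\begin{definition}
Let $u\neq v$, and let $T$ be an $(r-1)$-set avoiding $u$ and $v$, with $T\cup\{u\}\in H$ and $T\cup\{v\}\notin H$. The \textbf{hinge-flip} from $u$ to $v$ at $T$ replaces the first edge by the second. Let $A_H(u,v)$ be the number of such sets $T$, and let $\bar A(u,v)$ be its mean under $\Pr_\beta$.
\end{definition}

We will use the following facts. First,
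\begin{equation}\label{eq:A}
A_H(u,v)-A_H(v,u)=\deg(H)_u-\deg(H)_v .
\end{equation}
Second, adding or deleting an edge changes $A_H(u,v)$ by at most $1$, and only if the edge contains $u$ or $v$. Third, $\bar A(u,v)=\Omega(B)$ by Lemma~\ref{lem:beta}.

\begin{lemma}\label{lem:point}
If $d'\in\Z^n$ has sum divisible by $r$ and $\|d'-d\|_1\le n\ell$, then $\Pr_\beta(\G(d'))\ge e^{-n\ell^2}$. In particular, $d$ is graphic.
\end{lemma}

\begin{proof}
Let $f$ be the density of $U=\deg(H)+\sigma g$, where $H\sim\Pr_\beta$ and $g$ is standard Gaussian. By Theorem~\ref{tm:main}(i), $f$ is log-concave. The vector $U$ has mean $d$, and its coordinates have variance at most $B+\sigma^2$. Jensen's inequality and the Gaussian bound on entropy give
\[
\log f(d)\ge\E\log f(U)\ge-\tfrac n2\log\big(2\pi e(B+\sigma^2)\big).
\]
There are at most $(B+1)^n$ degree sequences. So one of them, say $d''$, satisfies
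\[
\Pr\nolimits_\beta(\G(d''))\,e^{-\|d''-d\|^2/(2\sigma^2)}\ge e^{-O(n\log n)}.
\]
Hence $\Pr_\beta(\G(d''))\ge e^{-O(n\log n)}$ and $\|d''-d\|_1\le\sqrt n\|d''-d\|=O(n\log n)$.

By Hoeffding's inequality, $A_H(u,v)\ge\bar A(u,v)/2$ for all $u\ne v$, except with probability $e^{-\Omega(B)}$. So at least half of the $H\in\G(d'')$ have this property. We turn each such $H$ into a realization of $d'$. First add or delete $O(n\ell)$ edges to get the right number of edges. Then make $O(n\ell)$ hinge-flips from vertices whose degree is too large to vertices whose degree is too small. Since $n\ell=o(B)$, the required moves are always available. This map is at most $N^{O(n\ell)}$-to-one, and it changes probabilities by a factor $e^{O(n\ell)}$. The lemma follows.
\end{proof}

\subsection{Repairing the degrees}

Order the vertices so that $d_1\le\dots\le d_n$. Call $z\in\Z^n$ \textbf{admissible} if
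\[
\sum_vz_v=0,\qquad \|z\|_\infty\le\ell,\qquad |z_1+\dots+z_j|\le\ell\sqrt n\quad\text{for all } j.
\]

\begin{lemma}\label{lem:adm}
If $b$ is as in Lemma~\ref{lem:fit} and $H\sim\mu_b$, then $\deg(H)-d$ is admissible with probability $\Omega(N^{-3})$.
\end{lemma}

\begin{proof}
By \eqref{eq:subg}, the last two conditions fail with probability $e^{-\Omega(\log^3n)}$. Let $m=\sum_vd_v/r$ and $q=\mu_b(|H|=m)$. The mean of $|H|$ is within $1/2$ of $m$, so the events $|H|\ge m$ and $|H|\le m$ both have probability at least $1/(2N)$. Apply the variance version of Lemma~\ref{lem:tensor} to the indicator of $|H|\ge m$. Each term on the right is at most $q$, so
\[
\frac1{2N}\Big(\frac1{2N}-q\Big)\le2Nq .
\]
Thus $q\ge1/(16N^3)$.
\end{proof}

Fix an admissible $z$. Let $u_1\le\dots\le u_k$ list each vertex with $z_v>0$ exactly $z_v$ times. Let $v_1\le\dots\le v_k$ list each vertex with $z_v<0$ exactly $|z_v|$ times. Then $k\le n\ell$ and
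\begin{equation}\label{eq:transport}
\sum_j|d_{u_j}-d_{v_j}|=\sum_{i<n}|z_1+\dots+z_i|\,(d_{i+1}-d_i)\le\ell\sqrt nB .
\end{equation}
A \textbf{repair path} is a sequence $H_0,\dots,H_k$ with $H_0\in\G(d+z)$, in which $H_j$ arises from $H_{j-1}$ by a hinge-flip from $u_j$ to $v_j$. It ends in $\G(d)$. At step $j$ there are $A_j=A_{H_{j-1}}(u_j,v_j)$ choices. By \eqref{eq:A}, the number of choices for the reverse step is
\[
A_{H_j}(v_j,u_j)=A_j-g_j,\qquad\text{where}\quad g_j=\deg(H_{j-1})_{u_j}-\deg(H_{j-1})_{v_j}-1 .
\]
The numbers $g_j=d_{u_j}-d_{v_j}+O(\ell)$ depend only on $z$, and $\sum_j|g_j|=O(\ell\sqrt nB)$ by \eqref{eq:transport}. Put $\bar A_j=\bar A(u_j,v_j)$. Then $\bar A_j-g_j=\bar A(v_j,u_j)+O(\ell)=\Omega(B)$. Define the weight $\omega$ of the path, and its predicted value, by
\[
\omega=\prod_j\frac{A_j}{A_j-g_j},\qquad \bar\omega(z)=\prod_j\frac{\bar A_j}{\bar A_j-g_j}.
\]

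\begin{lemma}\label{lem:weight}
All but an $e^{-2n}$ fraction of the hypergraphs $H\in\G(d+z)$ have the following property. A repair path started at $H$ never gets stuck, and always satisfies $|\log(\omega/\bar\omega(z))|\le1+o(1)$. The same holds for $H\in\G(d)$ and repair paths built backwards from $H$.
\end{lemma}

\begin{proof}
Let
\[
S(H)=\sum_j\frac{g_j\,(A_H(u_j,v_j)-\bar A_j)}{\bar A_j(\bar A_j-g_j)} .
\]
Call $H$ \textbf{typical} if $|S(H)|\le1$ and $|A_H(u,v)-\bar A(u,v)|\le n^{0.6}\sqrt B$ for all $u\neq v$. Under $\Pr_\beta$ the second condition fails with probability $e^{-\Omega(n^{1.2})}$, by Hoeffding's inequality.

For the first condition, let $W_v$ be the sum of $|g_j|$ over those $j$ with $v\in\{u_j,v_j\}$. Then $W_v=O(\ell B)$ and $\sum_vW_v=O(\ell\sqrt nB)$. Changing one edge $e$ changes $S$ by $O(B^{-2}\sum_{v\in e}W_v)$. The squares of these bounds sum to
\[
O\Big(B^{-3}\sum_vW_v^2\Big)=O(\ell^2\sqrt n/B)=O(\ell^2n^{-3/2}).
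\]
As $S$ has mean zero, the bounded differences inequality gives $\Pr_\beta(|S|>1)\le e^{-\Omega(n^{3/2}/\ell^2)}$. By Lemma~\ref{lem:point}, all but an $e^{-2n}$ fraction of $\G(d)$, and of $\G(d+z)$, is therefore typical.

Along a path built forwards or backwards from a typical $H$, every count $A(u,v)$ stays within $2n\ell$ of $A_H(u,v)$. So all counts are $\Omega(B)$, and the path does not get stuck. In this range the function $A\mapsto\log(A/(A-g_j))$ has first derivative $-g_j/(A(A-g_j))$ and second derivative $O(|g_j|/B^3)$. Taylor's formula gives
\[
\log\frac{\omega}{\bar\omega(z)}=-S(H)+O\Big(\sum_j|g_j|\Big(\frac{n\ell}{B^2}+\frac{n^{1.2}B}{B^3}\Big)\Big)=-S(H)+O\Big(\frac{\ell n^{1.7}}B\Big).
\]
The last term is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:exact}]
Find $b$ by Lemma~\ref{lem:fit}. We correct the bias of the hinge-flips by rejection, in the spirit of \cite{MW}. One round of the algorithm is as follows.
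\begin{enumerate}[(1)]
\item Sample $H_0\sim\mu_b$. Give up unless $z=\deg(H_0)-d$ is admissible.
\item Build a repair path from $H_0$, choosing every hinge-flip uniformly. Give up if the path gets stuck.
\item Output $H_k$ with probability $\min(1,\omega/c(z))$. Here $c(z)$ is a deterministically computed value equal to $(1+o(1))e^2\bar\omega(z)$.
\end{enumerate}
By Lemmas~\ref{lem:adm} and~\ref{lem:weight}, a round produces an output with probability $\Omega(N^{-3})$. A given repair path is built and accepted with probability
\[
\mu_b(H_0)\min\Big(1,\frac\omega{c(z)}\Big)\prod_j\frac1{A_j}=\frac{\mu_b(H_0)}{c(z)}\,\min\Big(\frac{c(z)}\omega,1\Big)\prod_j\frac1{A_j-g_j}.
\]
The factor $\mu_b(H_0)/c(z)$ depends only on $z$. The last product is the probability of building the path backwards from $H_k$ by uniform choices.

Fix $z$ and sum over the paths that end in a given $H\in\G(d)$. The sum is at most $\mu_b(H_0)/c(z)$, with equality whenever $H$ has the property in Lemma~\ref{lem:weight}. So for every $z$, the output is within $e^{-2n}$ of uniform.

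We repeat until there is an output, for at most $O(nN^3)$ rounds. At polynomial cost, the error in Lemma~\ref{lem:fit}, the errors of the Glauber dynamics, and the probability that all rounds fail can each be made at most $e^{-3n}$. The total error is then less than $e^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:region}]
Let $\bar d$ be the constant sequence with sum $\Sigma$. Its entries lie in $[\delta B,(1-\delta)B]$, so it is $\delta$-interior. The vector $d^*=d+\delta(d-\bar d)$ has sum $\Sigma$ and entries in $[c_2-t,c_1+t]$. The polytope of all such vectors has integer vertices, and these are graphic by assumption. Hence $d^*$ is fractionally graphic, and $d=(d^*+\delta\bar d)/(1+\delta)$ is $(\delta^2/2)$-interior. Now apply Theorem~\ref{tm:exact}.
\end{proof}

\section{With less blurring, sampling is NP-hard}\label{sec:hard}

The idea behind Theorem~\ref{tm:hard} is that blurring an integer variable leaves a periodic ripple of size $e^{-2\pi^2\sigma^2}$. If $\sigma^2$ is a small multiple of $\log N$, then polynomially many copies amplify the ripple into an integrality constraint. A similar effect localizes the integer-valued free field in three dimensions \cite{GM}.

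\subsection{The ripple}

Let $m$ be large and let $s$ be the least perfect square with $s\ge\log m$. Put
\[
\tau=e^{-2\pi^2s}\ge m^{-20},\qquad M=m^{28},\qquad L=2m^{30}+1 .
\]
Let $P$ be the law of a sum of $L$ independent uniform elements of $\{\pm\frac12\}$. It is supported on $\Z+\frac12$. Define
\[
\Theta(t)=\sum_{y\in\Z+\frac12}e^{-(y-t)^2/(2s)},\qquad
\psi(t)=\frac1{\Theta(\frac12)}\sum_{y\in\Z+\frac12}\frac{P(y)}{P(\frac12)}\,e^{-(y-t)^2/(2s)} .
\]

\begin{lemma}\label{lem:ripple}
For all $t$ we have $\psi(t)\le1-\tau\operatorname{dist}(t,\Z+\frac12)^2$. If $t$ is within $1/L$ of $\frac12$ or $-\frac12$, then $\psi(t)\ge1-O(s/L)$.
\end{lemma}

\begin{proof}
The ratios of consecutive binomial coefficients show that $1-2y^2/L\le P(y)/P(\frac12)\le1$. Poisson summation gives
\[
\Theta(t)=\sqrt{2\pi s}\,\Big(1+2\sum_{j\ge1}\tau^{j^2}\cos\big(2\pi j(t-\tfrac12)\big)\Big).
\]
The upper bound follows from the term $j=1$, since $1-\cos2\pi w\ge8w^2$ for $|w|\le\frac12$. For the lower bound, note that $\Theta(t)/\Theta(\frac12)\ge1-O(L^{-2})$ and $\sum_yy^2e^{-(y-t)^2/(2s)}=O(s^{3/2})$.
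\end{proof}

In particular $\psi(0)<\psi(\pm\frac12)$. So the factor $\log N$ is also necessary in Theorem~\ref{tm:main}(i), already in dimension one.

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{tm:hard}]
Given a list of quadruples $C$ of indices from $[k]$, call $u\in\{\pm\frac12\}^k$ a \textbf{solution} if $u(C):=\sum_{j\in C}u_j=0$ for every $C$. Deciding whether a solution exists is the monotone 2-in-4 satisfiability problem, which is NP-complete by Schaefer's theorem \cite{Sch}. Let $m$ be large, and at least both $k$ and the number of quadruples. For $u\in\R^k$ put
\[
\mathcal E(u)=\frac{m^2}2\Big(\sum_ju_j^2+\sum_Cu(C)^2\Big),\qquad \mathcal E_0=\frac{km^2}8 .
\]
Solutions have $\mathcal E=\mathcal E_0$. Every other point of $(\Z+\frac12)^k$ has $\mathcal E\ge\mathcal E_0+m^2/2$.

Take $N=kML\le m^{60}$ coordinates $x_{jlp}\in\{\pm\frac12\}$, with $j\le k$, $l\le M$ and $p\le L$. Put $X_{jl}=\sum_px_{jlp}$ and
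\[
R(x,u)=\frac1s\sum_{j,l}(X_{jl}-u_j)^2+2\mathcal E(u).
\]
Then $\min_uR(x,u)$ is the squared distance of the vector $(X/\sqrt s,0)$ from a fixed rational subspace. Let $Y(x)$ be the projection of this vector onto the orthogonal complement of that subspace. The map $Y$ is linear and computable in polynomial time, and changing one coordinate moves it by at most $s^{-1/2}$. With uniform $\pi$, $b=0$ and $\sigma=1$ we get a system with $\sigma^2\ge s\Delta^2\ge\frac1{60}\Delta^2\log N$.

Give $(x,u)$ the density proportional to $e^{-R/2}$. The marginal of $x$ is $\mu_0$. Given $x$, the vector $u$ is Gaussian with a computable mean $\hat u(x)$ and covariance at most $(s/M)I$. The marginal density of $u$ is proportional to
\[
e^{-\mathcal E(u)}\prod_j\psi(u_j)^M .
\]
Suppose that a solution exists. We estimate the integral of this function over three sets, using Lemma~\ref{lem:ripple} and the maximum norm.
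\begin{itemize}
\item The points within $1/L$ of a fixed solution contribute at least $\exp(-\mathcal E_0-O(m\log m))$.
\item The points farther than $m^{-2}$ from $(\Z+\frac12)^k$ contribute at most $e^{-M\tau m^{-4}}\int e^{-\mathcal E}\le e^{-m^4}$.
\item Let $u$ be within $m^{-2}$ of a point $y\in(\Z+\frac12)^k$ that is not a solution. As $\sqrt{\mathcal E}$ is a norm and $\mathcal E(u-y)=O(1/m)$, we have $\mathcal E(u)\ge\mathcal E_0+m^2/3$. These points contribute at most
\[
e^{-(1-m^{-2})(\mathcal E_0+m^2/3)}\int e^{-\mathcal E/m^2}\le\exp\big(-\mathcal E_0-m^2/3+O(m)\big).
\]
\end{itemize}
Since $\mathcal E_0\le m^3/8$, with probability $1-o(1)$ the vector $u$ is within $m^{-2}$ of a solution, and the signs of $\hat u(x)$ give that solution. A sampler with error $1/4$ would therefore find a solution with probability at least $2/3$. Solutions can be checked, so NP${}={}$RP.
\end{proof}

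\section{Future directions}

The systems in Section~\ref{sec:hard} do not come from hypergraphs, so the error in Theorem~\ref{tm:all} might be reducible to a constant depending only on $r$. It is also natural to ask whether the margin in Corollary~\ref{cor:region} can be removed, whether the corollary holds for sparse regions, and whether the switch chain itself mixes rapidly in these cases. Finally, Theorems~\ref{tm:main} and~\ref{tm:hard} place the computational threshold for $\sigma^2/(\Delta^2\log N)$ between $1/60$ and $50$. We do not know its value, or whether it coincides with the threshold for log-concavity.

\end{document}
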